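# Do adaptive queries find a planted clique any faster? Tight query bounds for polynomial-time detection of dense subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a dense subgraph on $k$ vertices, planted in a random graph on $n$ vertices, when the graph is seen only through adaptively chosen edge queries. For constant edge densities about $(n/k)^2$ queries suffice if computation is free, while the known polynomial-time tests use about $(n/k)^3$. This gap has been conjectured to be inherent, but the supporting lower bounds cover only restricted classes of non-adaptive algorithms. Assuming the planted clique hypothesis at every constant edge density, we prove that every adaptive polynomial-time procedure needs $(n/k)^{3-o(1)}$ queries. We also obtain the right dependence on the densities, and give a sequential test that attains the cubic rate without logarithmic factors. This determines the optimal running-time exponents for detecting and recovering large planted cliques. The hypothesis at density $1/2$ alone gives the full bound for weak signals, and the exponent $5/2$ for cliques.

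## 1 Introduction

A basic task in the analysis of a large network is to decide whether some small group of vertices is unusually well connected. The standard model is the planted clique problem (Jerrum, 1992; Kučera, 1995), in which a clique on $k$ vertices may be hidden in a random graph on $n$ vertices. Efficient detection is possible when $k$ is at least of order $\sqrt n$ (Alon, Krivelevich and Sudakov, 1998), and is believed to be impossible for much smaller cliques.

Reading the whole network is often too expensive. Each edge may require an experiment, or we may want an algorithm that runs in sublinear time. One then queries a few pairs of vertices, and earlier answers can guide the choice of later queries.

In this setting a computational obstacle appears even when $k$ is far above $\sqrt n$. Exhaustive search in a random subgraph detects the clique with roughly $(n/k)^2$ queries. The known polynomial-time tests estimate degrees and use roughly $(n/k)^3$. Huleihel, Mazumdar and Pal (2024) conjectured that no polynomial-time procedure succeeds between these two budgets. The closely related problem of the best possible running time was raised by Mardia, Asi and Chandrasekher (2020). The question we answer is whether adaptive sensing can lower the cubic cost.

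**Contributions:** Let $\nu=n/k$, and let $\chi$ be the chi-squared divergence between the edge distributions inside and outside the planted set. Under the planted clique hypothesis we show that adaptive polynomial-time detection requires $\nu^{3-o(1)}/\chi$ queries (Theorem 4.1). Conversely, $O(\nu^3/\chi)$ queries suffice (Theorem 3.1). For densities of bounded ratio this establishes the conjecture up to subpolynomial factors. It also identifies the optimal running-time exponents for planted cliques (Corollary 4.1).

In general Theorem 4.1 uses the hypothesis at a small constant edge density. Density $1/2$ is enough when the ratio of the two densities tends to one. For cliques in $G(n,1/2)$, the hypothesis at density $1/2$ alone gives the weaker bound $\nu^{5/2-o(1)}$ (Theorem 4.2), which is still polynomially above the statistical limit.

The method comes from the work of Castro and Tánczos (2017) on sparse signals with moving support. Their non-adaptive lower bound separates the heavily sampled components from the rest. There are few of these by the pigeonhole principle, so one can truncate to the event that the support avoids them. That step needs the design to be independent of the support. For adaptive designs they use instead that a support which resets splits the experiment into independent blocks.

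We combine these two ideas in a reduction. From one small planted clique instance we build a large graph whose planted set resets many times. The resets are independent from the viewpoint of the procedure, but all derive from the same small clique. If the truncation fails often, the heavily queried vertices pile up on that clique, and the reduction can see this happen.

**Related work:** Rácz and Schiffer (2020) introduced the adaptive query model for planted cliques. They showed that, up to logarithmic factors, $\nu^2$ queries are necessary and sufficient for detection, and $\nu^2+n$ for recovery. Rashtchian et al. (2021) obtained related bounds through communication complexity. Huleihel, Mazumdar and Pal (2024) sharpened the statistical bounds, extended them to dense subgraphs, and gave a polynomial-time test with cubic cost up to logarithms. All these lower bounds are information-theoretic, so they cannot separate efficient from inefficient procedures.

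Two papers give computational evidence for the cubic rate. Mardia, Asi and Chandrasekher (2020) derive it from the planted clique hypothesis for a restricted family of non-adaptive query patterns. Mardia, Verchand and Wein (2024) allow every non-adaptive pattern, but require the test to be a low-degree polynomial. We restrict neither the queries nor the form of the test. To our knowledge, no lower bound polynomially above the statistical one was known for adaptive procedures.

Several of our tools are borrowed. Enlarging an instance through hidden random labels appears in Hajek, Wu and Xu (2015). The rejection sampling in the Appendix follows Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018), and the treatment of diagonal entries follows Brennan, Bresler and Huleihel (2019). In Section 4.2 we average over random subgraphs, in the spirit of Hirahara and Shimizu (2024) and Nagda and Raghavendra (2025).

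**Organization:** The model and the hardness hypothesis are given in Section 2. Section 3 analyzes a sequential test, and Section 4 proves the lower bounds. Section 5 lists what remains open. One lemma is proved in the Appendix.

## 2 Problem setup

Write $[n]=\{1,\dots,n\}$ and let $0<p_0<p_1\le1$. The unknown graph has vertex set $[n]$. Given a set $S\subseteq[n]$, pairs inside $S$ are edges with probability $p_1$, and all other pairs are edges with probability $p_0$, independently. The planted clique problem is the case $p_1=1$.

A procedure makes at most $m\ge1$ queries. Each query is a pair of vertices, and the answer says whether the pair is an edge. A query may depend on all earlier answers and on internal randomness. Without loss of generality no pair is queried twice.

### 2.1 Testing if a dense subgraph is present

Under the null $\mathbb P_0$ we have $S=\emptyset$. Under the alternative $\mathbb P_1$, the set $S$ is a uniformly random $k$-subset of $[n]$. The procedure outputs $\Psi\in\{0,1\}$, and its *advantage* is
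$$\operatorname{Adv}(\Psi)=\mathbb P_1(\Psi=1)-\mathbb P_0(\Psi=1).$$
This is one minus the sum of the two error probabilities.

All parameters may depend on $n$. Put
$$\nu=\frac nk,\qquad \chi=\frac{(p_1-p_0)^2}{p_0(1-p_0)}.$$
We assume throughout that, for some constant $B\ge2$,
$$\sqrt n\le k\le n^{1-1/B},\qquad p_1\le Bp_0,\qquad p_0\le1-1/B,\qquad \chi\ge n^{-B}.\tag{2.1}$$
In particular $\nu\le k$, $n\le\nu^B$ and $\chi\le B$. The conditions allow any fixed pair of densities, and also sparse graphs and polynomially weak signals.

### 2.2 The hardness hypothesis

**Hypothesis $\mathrm{PC}(\pi)$.** Let $c>0$ and $\kappa=\kappa_N\le N^{1/2-c}$. Every sequence of randomized polynomial-time tests between $G(N,\pi)$ and $G(N,\pi)$ with a uniformly planted $\kappa$-clique has advantage tending to zero.

By the *planted clique hypothesis* we mean $\mathrm{PC}(\pi)$ for every constant $\pi\in(0,1/2]$, as in Hajek, Wu and Xu (2015).

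Tests may receive polynomially many bits of advice depending on the input size. Our reductions use advice only for numerical parameters. Probabilities are rounded to polynomially many bits, which causes an $o(1)$ error in total variation that we ignore.

**Remark 2.1.** Some hypothesis is unavoidable. If $\mathrm P=\mathrm{NP}$, the search for a clique in a random subgraph takes polynomial time, and the cubic lower bound is false.

## 3 A detection procedure

A vertex of $S$ has a slightly elevated degree (Kučera, 1995). About $\nu^2/\chi$ queries reveal this with constant confidence, and about $\nu$ vertices must be probed to meet $S$. A fixed sample size per probe would cost an extra logarithm to control false alarms. As in the Sequential Thresholding Test of Castro and Tánczos (2017), which builds on Malloy and Nowak (2014), we avoid this by abandoning a probe once its running average is low.

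Fix $\varepsilon\in(0,1/2)$, and set $\Delta=p_1-p_0$, $\theta=\varepsilon/8$ and
$$T=\lceil\nu\log(4/\varepsilon)\rceil,\qquad H=\lceil\log T\rceil,\qquad b=\lceil32B^2\nu^2\chi^{-1}\log(1/\theta)\rceil .$$

> **Algorithm 1: sequential degree test.** For each probe $v=1,\dots,T$:
>
> 1. Query $\{v,T+1\},\{v,T+2\},\dots$ in batches of size $b$.
> 2. After each batch, abandon $v$ if the average of all its answers is at most $p_0+\Delta/(2\nu)$.
> 3. If $v$ survives $H$ batches, stop and output $\Psi=1$.
>
> Output $\Psi=0$ if all probes are abandoned, or if a total budget of $2T$ batches runs out.

**Theorem 3.1.** *Assume (2.1) and $k^2\chi/(n\log n)\to\infty$. For large $n$, Algorithm 1 has advantage at least $1-\varepsilon$. It makes at most $2Tb=O(\nu^3/\chi)$ queries, where the constant depends only on $B$ and $\varepsilon$.*

The number of arithmetic operations is proportional to the number of queries. The extra assumption ensures that $Hb\le n-T$, so each probe has enough vertices to be tested against.

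*Proof.* We use the Chernoff bounds for a binomial variable $X$ with mean $a$:
$$\mathbb P(X\ge a+x)\le e^{-x^2/(2a+x)},\qquad \mathbb P(X\le a-x)\le e^{-x^2/(2a)}.$$
By (2.1), $\Delta^2/p_1\ge\chi/B^2$. Hence a probe outside $S$ survives $j$ batches with probability at most
$$\exp\left(-\frac{jb\Delta^2}{12\nu^2p_1}\right)\le\theta^j.$$
The type I error is therefore at most $T\theta^H\le1/T$.

Under the alternative, no probe lies in $S$ with probability at most $e^{-T/\nu}\le\varepsilon/4$. By Markov's inequality, $|S\cap[T]|>k/4$ has probability at most $4T/n=o(1)$. Condition on a value of $S\cap[T]$ with $1\le|S\cap[T]|\le k/4$.

Consider the first probe in $S$. Each of its answers has mean between $p_0+3\Delta/(4\nu)$ and $p_1$. Sampling without replacement gives no larger exponential moments than sampling with replacement (Hoeffding, 1963, Theorem 4), so the Chernoff bounds still apply. This probe is abandoned with probability at most
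$$\sum_{j\ge1}\exp\left(-\frac{jb\Delta^2}{32\nu^2p_1}\right)\le\frac{\theta}{1-\theta}\le\frac\varepsilon4 .$$

The earlier probes use independent numbers of batches, each bounded by $H$ and with mean at most $1/(1-\theta)<1.1$. By Chebyshev's inequality their total is at most $1.5T$ with probability $1-o(1)$. This leaves at least $H$ batches in the budget. The two errors thus sum to at most $\varepsilon/2+o(1)$. ∎

## 4 Lower bounds

We first prove that the exponent in Theorem 3.1 is optimal. We then examine what follows for cliques from $\mathrm{PC}(1/2)$ alone.

### 4.1 The cubic bound

**Theorem 4.1.** *Assume (2.1) and fix $\eta\in(0,1)$. There is a constant $\pi=\pi(\eta,B)\in(0,1/2]$ with the following property. Under $\mathrm{PC}(\pi)$, every adaptive polynomial-time procedure with at most $m$ queries satisfies, for all large $n$,*
$$\operatorname{Adv}(\Psi)\le\nu^{\eta}\left(\frac{m\chi}{\nu^3}+\frac{\sqrt{m\chi}}{\nu^2}\right).\tag{4.1}$$
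*If $p_1/p_0\to1$, one can take $\pi=1/2$.*

Under the planted clique hypothesis, the advantage therefore vanishes whenever $m\le\nu^{3-c}/\chi$ for a fixed $c>0$. The procedure may spend any time polynomial in $n$ on choosing its queries and processing the answers. A bound on running time follows at once.

**Corollary 4.1.** *Assume the planted clique hypothesis. Let $p_0=1/2$, $p_1=1$ and $k=\lceil n^{1/2+\beta}\rceil$, with $\beta\in(0,1/2)$ fixed. The optimal exponent of $n$ in the running time is $3/2-3\beta$ for detection, and $\max\{1,\,3/2-3\beta\}$ for recovery of the clique.*

*Proof.* Running time bounds the number of queries, so the first claim follows from Theorems 3.1 and 4.1.

A recovery algorithm yields a test: check whether $\lceil3\log_2n\rceil$ of its output vertices form a clique. This costs $O(\log^2n)$ more queries, and under the null such a clique exists with probability $o(1)$. So recovery needs time $\nu^{3-o(1)}$. It is also impossible with $o(n)$ queries (Rácz and Schiffer, 2020). Conversely, when $k/\sqrt{n\log n}\to\infty$, the clique can be recovered with high probability in time $(\nu^3+n)(\log n)^{O(1)}$ (Mardia, Asi and Chandrasekher, 2020). ∎

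Before the proof of the theorem we explain where the cube comes from, taking constant densities. A hard instance with planted fraction $1/\nu$ can have almost $\nu^2$ vertices, of which almost $\nu$ are planted. We use its vertices as random labels for $[n]$, and answer a query by looking up the pair of labels.

This fails at a vertex queried more than about $\nu^2$ times, because its label runs out of unused pairs. We answer further queries at such a vertex with pure noise. That is the correct distribution unless the vertex lies in $S$.

There are few such vertices, but an adaptive procedure might steer them into $S$. Indeed, a computationally unbounded one can. So we redraw the labels and repeat. The instance has almost $\nu^4$ pairs, enough for almost $\nu^4/m$ repetitions, and this exceeds the number of planted labels when $m\ll\nu^3$. Frequent successful steering must then select some label many times, which does not happen under the null.

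**Remark 4.1.** Suppose no vertex is ever queried more than $\nu^{2-\eta}/\chi$ times. Then the proof below involves no truncation, and gives (4.1) without its first term. Such procedures need $\nu^{4-o(1)}/\chi$ queries under the planted clique hypothesis.

We now define the object that supplies the answers. Fix $\gamma\in(0,1/10)$ and $C\in\mathbb N$, and put
$$L=\lceil k\nu^{\gamma-1}\rceil,\quad \kappa=\lfloor k/L\rfloor,\quad r=k-\kappa L,\quad N=\Big\lfloor\frac{n-r}{L}\Big\rfloor,\quad M=\max\Big\{1,\Big\lfloor\frac{\nu^{-\gamma}}{\chi}\Big\rfloor\Big\}.$$
By (2.1),
$$\kappa\sim\nu^{1-\gamma},\qquad N\sim\nu^{2-\gamma},\qquad \frac{\nu^{-\gamma}}{2\chi}\le M\le\nu^{B^2}.\tag{4.2}$$

A *labelling* is a map $h:[n]\to\{0,1,\dots,N+1\}$ that uses label $0$ exactly $r$ times and each label in $[N]$ exactly $L$ times. No label is then used more than $L$ times. The labels $0$ and $N+1$ only absorb remainders.

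A *slot* consists of an unordered pair of labels, possibly equal, and a colour in $[M]$. A *table* stores $C$ bits in every slot. We consider two laws for it.

- Under $\mathbb T_0$, all bits are independent $\operatorname{Ber}(p_0)$.
- Under $\mathbb T_1$, let $K$ be the union of $\{0\}$ and a uniform $\kappa$-subset of $[N]$. Given $K$ the bits are independent. They are $\operatorname{Ber}(p_1)$ in slots with both labels in $K$, and $\operatorname{Ber}(p_0)$ elsewhere.

Every labelling satisfies $|h^{-1}(K)|=k$. The next lemma is proved in the Appendix.

**Lemma 4.1.** *There is $\pi=\pi(\gamma,C,B)\in(0,1/2]$ such that, under $\mathrm{PC}(\pi)$, no polynomial-time test between $\mathbb T_0$ and $\mathbb T_1$ has both error probabilities tending to zero along a subsequence. If $p_1/p_0\to1$, one can take $\pi=1/2$.*

*Proof of Theorem 4.1.* Take
$$\gamma=\eta/10,\qquad J=\lceil(5+B^2)/\gamma\rceil,\qquad C=2J^2,$$
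and let $\pi$ be given by Lemma 4.1. Write $\alpha=\operatorname{Adv}(\Psi)$ and $\alpha_0=\mathbb P_0(\Psi=1)$. Suppose (4.1) fails for infinitely many $n$, and restrict to these. We will contradict the lemma.

Set
$$D=\lfloor M\nu^{2-2\gamma}\rfloor,\qquad R=\lfloor M\nu^{4-4\gamma}/m\rfloor .$$
Since $\alpha\le1$, the failure of (4.1) gives $m\chi\le\nu^{4-2\eta}$. By (4.2), $R\ge\nu^{4-5\gamma}/(3m\chi)$ for large $n$. Using each term of (4.1) in turn, we get
$$\alpha R\ge\nu^{1+5\gamma}/3,\qquad \alpha^2R\ge\nu^{15\gamma}/3.\tag{4.3}$$
The definitions also give
$$\frac{Rm}{N^2M}+\frac{D}{NM}+\frac{Rm}{DN}=O(\nu^{-\gamma}).\tag{4.4}$$

> **Algorithm 2: a test for the table.** For each run $j=1,\dots,R$:
>
> 1. Draw a new uniform labelling $h_j$, and start a new copy of the procedure.
> 2. Call a vertex *retired* once it has appeared in $D$ queries of this run. Answer any query with a retired endpoint by a fresh $\operatorname{Ber}(p_0)$ bit.
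> 3. For any other query $\{u,v\}$, draw a uniform colour. Return the first unused bit in the slot with that colour and labels $\{h_j(u),h_j(v)\}$. Bits used in earlier runs stay used.
>
> Output 1 as soon as one of the following events occurs, and output 0 if none does.
>
> - $E_1$: some slot is requested more than $C$ times.
> - $E_2$: more than $C$ retired vertices, counted over all runs, carry the same label.
> - $E_3$: more than $R(\alpha_0+\alpha/2)$ runs end with $\Psi=1$.

This test runs in polynomial time. For the analysis, extend every slot to an infinite sequence of independent bits with the same law, and complete all $R$ runs. Algorithm 2 outputs 1 exactly when $E_1\cup E_2\cup E_3$ occurs in this extended experiment. We may draw all labellings and colours in advance.

*The null.* Every answer is a previously unused $\operatorname{Ber}(p_0)$ bit. So the transcripts of the runs are independent, each has law $\mathbb P_0$, and together they are independent of the labellings and colours. Chebyshev's inequality and (4.3) give $\mathbb P(E_3)\le1/(\alpha^2R)\to0$.

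Now condition on the transcripts. The queries answered from the table form a graph $\mathcal H$ on $[R]\times[n]$, with at most $Rm$ edges and maximum degree at most $D$. Any $i\le2J$ distinct vertices receive prescribed labels with probability at most
$$\left(\frac{L}{n-2J}\right)^i\le\left(\frac2N\right)^i.\tag{4.5}$$

A graph with more than $2J^2$ edges contains a matching or a star with $J$ edges. Otherwise the endpoints of a maximal matching would be fewer than $2J$ vertices, each of degree less than $J$, that cover all edges.

Fix a slot. By (4.5), the expected number of $J$-edge matchings of $\mathcal H$ sent entirely to this slot is at most
$$\left(\frac{8Rm}{N^2M}\right)^J.$$
There are at most $2RmD^{J-1}$ stars with $J$ edges. The expected number sent to the slot is at most
$$2RmD^{J-1}\cdot2\left(\frac2N\right)^{J+1}M^{-J}=\frac{16Rm}{N^2M}\left(\frac{2D}{NM}\right)^{J-1}.$$
Both quantities are $O(\nu^{-\gamma J})$ by (4.4). There are $O(\nu^{4+B^2})$ slots, so $\mathbb P(E_1)=O(1/\nu)$.

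At most $2Rm/D$ vertices retire in total. On $E_2$ some $J$ of them share a label, so
$$\mathbb P(E_2)\le(N+2)\left(\frac{4Rm}{DN}\right)^J=O(\nu^{2-\gamma J})\to0.$$
Thus the type I error of Algorithm 2 tends to zero.

*The alternative.* Condition on $K$. The sets $S_j=h_j^{-1}(K)$ are independent uniform $k$-subsets of $[n]$. Given the labellings, the colours and the past, a table answer in run $j$ is $\operatorname{Ber}(p_1)$ if the query lies inside $S_j$, and $\operatorname{Ber}(p_0)$ otherwise. Hence the runs are independent and identically distributed.

Call run $j$ *spoiled* if it retires a vertex of $S_j$. Until that happens, every query with a retired endpoint has an endpoint outside $S_j$, so its fresh answer has the correct law. The run can therefore be coupled with an execution under $\mathbb P_1$ so that the two agree unless the run is spoiled. It follows that
$$\mathbb P(\text{run } j \text{ is spoiled or ends with }\Psi=1)\ge\alpha_0+\alpha .$$
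By Chebyshev's inequality, at least $R(\alpha_0+3\alpha/4)$ runs have this property, except with probability at most $4/(\alpha^2R)\to0$.

Each spoiled run retires a vertex whose label is in $K$. If $E_2$ does not occur, there are consequently at most $C(\kappa+1)$ spoiled runs. By (4.2) and (4.3), this is less than $\alpha R/4$ for large $n$. Then more than $R(\alpha_0+\alpha/2)$ runs end with $\Psi=1$, which is $E_3$.

So $\mathbb P(E_2\cup E_3)\to1$. Both errors of Algorithm 2 tend to zero, contradicting Lemma 4.1. ∎

### 4.2 Cliques under the hypothesis at density one half

The small density in Theorem 4.1 pays for storing several independent bits for each pair of labels. With a single bit per pair we can still prove a polynomial gap.

**Theorem 4.2.** *Assume (2.1) and $\mathrm{PC}(1/2)$, and let $p_0=1/2$, $p_1=1$. Fix $\eta\in(0,1/2)$. Every adaptive polynomial-time procedure with at most $\nu^{5/2-\eta}$ queries has advantage tending to zero.*

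The simulation now remains exact only while the relevant planted vertices have distinct labels. By the birthday bound this lasts for almost $\sqrt\nu$ queries inside the clique. Random queries would need almost $\nu^{5/2}$ attempts to get that many. We show that an efficient procedure cannot get them much sooner.

We use the following form of Bonami's inequality (O'Donnell, 2014, Theorem 9.21). Let $g$ be a real function on a discrete cube with the uniform measure, and let $g^{\le d}$ be its Fourier projection onto degrees at most $d$. For $q\ge2$,
$$\|g^{\le d}\|_q\le(q-1)^{d/2}\|g^{\le d}\|_2 .$$
Hölder's inequality gives $\|g^{\le d}\|_2^2\le\|g\|_{q/(q-1)}\|g^{\le d}\|_q$, and hence
$$\|g^{\le d}\|_q\le(q-1)^d\|g\|_{q/(q-1)}.\tag{4.6}$$

*Proof of Theorem 4.2.* Let $m=\lfloor\nu^{5/2-\eta}\rfloor$. Replacing $\Psi$ by $1-\Psi$ if needed, suppose the advantage is at least a constant $\alpha>0$ along a subsequence. Write $\alpha_0=\mathbb P_0(\Psi=1)$. In this proof set $\gamma=\eta/10$ and
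$$N=\lceil\nu^{2-\gamma}\rceil,\quad N_1=\lceil\nu^{2-2\gamma}\rceil,\quad \zeta=\nu^{-1/2+2\gamma},\quad \kappa=\lfloor(1-\zeta)N/\nu\rfloor,\quad T=\lceil\nu^{1/2-3\gamma}\rceil .$$
The input $G$ is $G(N,1/2)$, with or without a planted $\kappa$-clique $K$. These parameters are covered by $\mathrm{PC}(1/2)$.

A *run* on $G$ draws a uniform $N_1$-subset $V\subseteq[N]$ and independent uniform labels $h(u)\in V$ for $u\in[n]$. It then executes the procedure. On query $\{u,v\}$ it reads and returns the entry $\{h(u),h(v)\}$ of $G$, provided the labels differ and the entry has not been read in this run. Otherwise it returns a fresh fair bit.

Let $w_e(G)$ be the probability that a run on $G$ reads the entry $e$, and put $\mu=m/\binom N2\ge\nu^{-4}$.

*The null.* Averaged over $G$, all answers are independent fair bits, so a run outputs 1 with probability $\alpha_0$. By symmetry $\mathbb E\,w_e\le\mu$. We claim that
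$$\mathbb P\big(\max_e w_e(G)\le\nu^\gamma\mu\big)\to1.\tag{4.7}$$

Write $w_e=\mathbb E_Vf_V$, where $f_V(G)\in[0,1]$ depends only on the entries inside $V$. Fourier coefficients are indexed by edge sets $F$, and $\hat f_V(F)=0$ unless $V$ contains all endpoints of $F$.

Let $J=\lceil14/\gamma\rceil$ and $d=J^2$. An edge set with more than $d$ edges has more than $J$ endpoints. The Cauchy–Schwarz inequality and Parseval's identity give
$$\|w_e-w_e^{\le d}\|_2^2\le(N_1/N)^J\,\mathbb E_V\sum_F\hat f_V(F)^2=O(\nu^{-14}).$$
Thus $|w_e-w_e^{\le d}|>\mu$ has probability $O(\nu^{-6})$.

Since $0\le w_e\le1$, inequality (4.6) with $q=J$ gives $\|w_e^{\le d}\|_J=O(\mu^{1-1/J})$. By Markov's inequality, $|w_e^{\le d}|>\nu^\gamma\mu/2$ has probability $O(\mu^{-1}\nu^{-\gamma J})=O(\nu^{-10})$. A union bound over at most $\nu^4$ entries proves (4.7).

*The alternative.* Let $S=h^{-1}(K)$. The variable $|V\cap K|$ is hypergeometric, and $|S|$ is conditionally binomial. Their relative fluctuations are of order at most $\nu^{-1/2+\gamma}=o(\zeta)$. So with probability $1-o(1)$,
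$$(1-2\zeta)k\le|S|\le k,\qquad |V\cap K|\ge N_1/(2\nu).$$
Condition on such values of $K$, $V$ and $|S|$. Add uniformly chosen vertices to $S$ to obtain a set $S^*$ of size $k$. Then $S^*$ is uniform, $S$ is a uniform subset of $S^*$ of its given size, and the labels on $S$ are independent and uniform on $V\cap K$.

We realize the run with an independent sequence of fair bits $\xi_t$. Its $t$-th answer is 1 if it reads an entry inside $K$, and is $\xi_t$ otherwise. Define a reference execution with the same internal randomness, which answers 1 to queries inside $S^*$ and $\xi_t$ to the rest. It has law $\mathbb P_1$, and given $S^*$ it is independent of $(S,h)$.

Let $U$ be the set of endpoints of the first $T$ reference queries inside $S^*$, or of all such queries if there are fewer. Since $|U|\le2T$, the probability that $U\subseteq S$ and $h$ is injective on $U$ is at least
$$1-4T\zeta-4T^2\nu/N_1=1-o(1).$$
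On this event each of these queries reads a new entry inside $K$, and each intervening query receives $\xi_t$ in both executions. So either the executions agree to the end, or the run reads at least $T$ entries inside $K$. Call the latter event $\Omega$. Removing the conditioning,
$$\mathbb P(\text{the run outputs }1)+\mathbb P(\Omega)\ge\alpha_0+\alpha-o(1).$$

A single run is a polynomial-time test on $G$. By $\mathrm{PC}(1/2)$ the first term is at most $\alpha_0+o(1)$, so $\mathbb P(\Omega)\ge\alpha/2$ for large $n$. With probability at least $\alpha/4$ we therefore have $\mathbb P(\Omega\mid G,K)\ge\alpha/4$. In that case
$$\max_ew_e(G)\ge\frac{\alpha T}{4\binom\kappa2}\ge\frac{\alpha T\nu^2}{4m}\,\mu\ge\frac\alpha4\,\nu^{7\gamma}\mu.\tag{4.8}$$

Finally, perform $\lceil\nu^9\rceil$ independent runs on $G$. By Hoeffding's inequality, the empirical frequencies estimate every $w_e(G)$ to within $\mu$ with probability $1-o(1)$. Reject if some frequency exceeds $2\nu^\gamma\mu$. By (4.7) and (4.8), this polynomial-time test has advantage at least $\alpha/4-o(1)$, contradicting $\mathrm{PC}(1/2)$. ∎

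## 5 Final remarks

Under the planted clique hypothesis, adaptivity does not improve the exponent of efficient dense subgraph detection, and a sequential degree test attains that exponent. Three questions are not resolved here.

**Density one half:** for cliques in $G(n,1/2)$ we obtain the exponent $3$ from the hypothesis at all constant densities, and only $5/2$ from $\mathrm{PC}(1/2)$. A proof that the hypothesis does not depend on the density would close this difference.

**Subpolynomial factors:** the lower bound loses a factor $\nu^\eta$. We do not know whether an efficient procedure can save a slowly growing factor over Algorithm 1.

**Unbounded density ratios:** Lemma 4.1 needs $p_1/p_0$ to be bounded. When this ratio grows polynomially, small subgraphs can reveal the planted set, and the optimal number of queries may have a different form.

## Appendix

*Proof of Lemma 4.1.* We turn a planted clique instance into a table. The first step converts one bit into the contents of all slots with a given pair of labels. The second step produces one bit for each pair of labels.

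*From one bit to many.* Let $P=\operatorname{Ber}(p_1)^{\otimes CM}$, $Q=\operatorname{Ber}(p_0)^{\otimes CM}$ and $\Lambda=dP/dQ$. Let $\rho>1$ be a constant with $p_1/p_0\le\rho$ for large $n$, and put $\Gamma=\rho^{\max\{C,\,6/\gamma\}}$. We claim that, for large $n$,
$$P(\Lambda>\Gamma)\le2\nu^{-3}.\tag{A.1}$$

If $M=1$, then $\Lambda\le\rho^C\le\Gamma$. Otherwise $M\chi\le\nu^{-\gamma}$, and we set $\lambda=\gamma\log\nu/(2\log\rho)$, which is eventually at least 1. Under $\operatorname{Ber}(p_0)$, the likelihood ratio $\Lambda_1$ of a single bit lies in $[0,\rho]$, with mean 1 and variance $\chi$. Taylor's formula at 1 gives $\mathbb E\,\Lambda_1^{\lambda+1}\le1+\lambda^2\rho^\lambda\chi$. Since $\rho^\lambda=\nu^{\gamma/2}$,
$$\mathbb E_P\Lambda^\lambda=\mathbb E_Q\Lambda^{\lambda+1}\le\exp\big(C\lambda^2\nu^{-\gamma/2}\big)\le2 .$$
As $\Gamma^\lambda\ge\nu^3$, Markov's inequality proves (A.1).

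Choose $\pi=\min\{1/2,\,3/(4\Gamma)\}$. In general we take $\rho=B$. If $p_1/p_0\to1$, we take $\rho$ so close to 1 that $\Gamma\le3/2$, and then $\pi=1/2$.

Let $P'=P(\,\cdot\mid\Lambda\le\Gamma)$. By (A.1), $\pi P'\le Q$ for large $n$. Define a random map that sends the bit 1 to a sample from $P'$, and the bit 0 to a sample from $(Q-\pi P')/(1-\pi)$. It sends a $\operatorname{Ber}(\pi)$ bit exactly to $Q$. It sends the bit 1 to a law within $2\nu^{-3}$ of $P$ in total variation. Both output laws are exchangeable, so they can be sampled in polynomial time by first drawing the number of ones.

*One bit for each pair of labels.* Let $N_0=\lfloor\pi^2N/2\rfloor$. The input is $G(N_0,\pi)$, with or without a planted $\kappa$-clique. By (4.2), $\kappa\le N_0^{1/2-c}$ for some $c>0$, and $n$ is polynomial in $N_0$.

Draw independent $\operatorname{Ber}(\pi)$ bits $W_{ab}$ for all unordered pairs of labels, including equal ones, and then set $W_{00}=1$. Let
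$$I=\{a\in[N]:W_{aa}=W_{0a}=1\}.$$
With probability $1-o(1)$ we have $|I|\ge N_0$. In that case embed the vertices of the input into $I$ by a uniform injection, and overwrite the bits between distinct image vertices with the entries of the input. Finally, apply the random map independently to every $W_{ab}$. The result is a table.

Suppose the input has no planted clique. The bits $W_{ab}$ other than $W_{00}$ are still independent $\operatorname{Ber}(\pi)$. Since $P'\le Q/\pi$, the law of the table is at most $\mathbb T_0/\pi$. A type I error that vanishes under $\mathbb T_0$ therefore also vanishes for this table.

Suppose the input has a planted clique, and let $K'\subseteq I$ be its image. Compare $W$ with the ideal array in which $K'$ is a uniform $\kappa$-subset of $[N]$, all bits with both labels in $K'\cup\{0\}$ equal 1, and the others are independent $\operatorname{Ber}(\pi)$.

Given $|I|=i\ge N_0$, the two arrays have the same law. In both, $I$ is a uniform $i$-set, $K'$ is a uniform $\kappa$-subset of $I$, and the remaining bits have the same conditional distribution. The two laws of $|I|$ are
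$$\operatorname{Bin}(N,\pi^2)\qquad\text{and}\qquad\kappa+\operatorname{Bin}(N-\kappa,\pi^2).$$
One passes from the first to the second by replacing $\kappa$ Bernoulli summands with 1. By unimodality, each replacement costs at most the largest point mass of the remaining binomial, which is $O(N^{-1/2})$. The total variation distance is thus $O(\kappa/\sqrt N)=o(1)$.

By (A.1), the random map takes the ideal array to a law within $2(\kappa+1)^2\nu^{-3}=o(1)$ of $\mathbb T_1$. A test between $\mathbb T_0$ and $\mathbb T_1$ with vanishing errors along a subsequence would therefore give a planted clique test with advantage tending to one along a subsequence. This contradicts $\mathrm{PC}(\pi)$. ∎
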